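\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The resonance method for long character sums to every prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(x,q)=\max_{\chi\ne\chi_0 \bmod q}|\sum_{n\le x}\chi(n)|$. We show that for every large prime $q$,
\[\Delta(x,q)\ge\sqrt x\exp\Big((1+o(1))\sqrt{\log x\log_3x/\log_2x}\Big)\]
whenever $\sqrt q\le x\le q\exp(-\sqrt{\log q\log_2q\log_3q})$, and we give companion bounds for larger $x$. This improves all of Hough's main dual bounds, in the range $\log(q/x)\ge(\log q)^\epsilon$, and the bound of de la Bret\`eche and Tenenbaum for $x\ge q^{2/3+\epsilon}$. For $x=q^{1-o(1)}$, bounds of this order were known only outside an exceptional set of primes. The main new ingredient is an unconditional square root estimate for Dirichlet polynomials weighted by an arbitrary sparse resonator.
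\end{abstract}
\maketitle

\section{Introduction}
The systematic study of lower bounds for
\[\Delta(x,q)=\max_{\chi\ne\chi_0 \bmod q}\Big|\sum_{n\le x}\chi(n)\Big|\]
began with Granville and Soundararajan \cite{GS}. Hough \cite{H} sharpened their results by the resonance method of Soundararajan \cite{S}. For prime $q$ his theorems come in pairs: a bound at length $N$, and a dual bound at length $q/N$. The first member of each pair has since been improved by means of long resonators. Here we do the same for the second member, for every prime and at a prescribed endpoint.

We write $\log_j$ for the $j$-fold logarithm, $\Psi(x,y)$ for the number of $y$-smooth integers up to $x$, and
\[\cL(x)=\sqrt{\frac{\log x\log_3x}{\log_2x}}.\]

\subsection{Discussion of previous work}
Let $q$ be prime. When $\log N=(\log q)^\sigma$ with $0<\sigma<\frac12$ fixed, \cite[Theorem 1.2]{H} gives
\begin{equation}\label{hshort}
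\Delta(N,q)\ge\Psi(N,c\log q),\qquad \Delta\Big(\frac qN,q\Big)\gg\frac{\sqrt q}N\Psi(N,c'\log q),
\end{equation}
with $c,c'>0$ depending on $\sigma$. For $x=q^\theta$, $0<\theta<1$, the two parts of \cite[Theorem 1.6]{H} give
\[\Delta(x,q)\ge\sqrt x\exp\bigg((1+o(1))\sqrt{\max\Big(1-\theta,\frac\theta2\Big)\frac{\log q}{\log_2q}}\bigg).\]
Building on Bondarenko and Seip \cite{BS}, de la Bret\`eche and Tenenbaum \cite[Th\'eor\`eme 1.6]{BT} proved that
\begin{equation}\label{bt}
\Delta(x,q)\ge\sqrt x\exp\big((\sqrt2+o(1))\cL(q/x)\big)
\end{equation}
if $\log x\ge(\log q)^{1/2+\epsilon}$ and $q/x\to\infty$. This gains a factor $\sqrt{\log_3q}$ in the exponent, but it degenerates as $\theta\to1$. The first bound in \eqref{hshort} was improved by Munsch \cite{Mu}, and then to $\Psi(N,c\log q\log_2q)$ by Dong, Zhao and Zhou \cite[Theorem 1.1]{DZZ}.

The strongest dual bounds that we know of are also in \cite{DZZ}. For \emph{almost all} primes they give the smoothness parameter $c\log q\log_2q$ in the second part of \eqref{hshort}, and the exponent $(\sqrt{2\theta}+o(1))\cL(q)$ for $\theta\ge\frac12$ (Corollaries 1.2.1 and 1.4.1 there). For \emph{every} prime they give the parameter $c\log q$, and an exponent $B\sqrt{\log q/\log_2q}$ with $B<2.48$ (Corollary 1.2.1 and Theorem 1.5). These are of the same order as Hough's bounds.

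The gap is caused by signs. A long resonator produces many congruences modulo $q$ that are not equalities. In the direct problem they contribute positively and may be discarded. In the dual problem they contribute with both signs, and in \cite{DZZ} they are controlled by averaging over $q$. We control them for each $q$ separately.

\subsection{Precise statement of results}
In order of increasing $N$, our results are as follows.

\begin{theorem}\label{small}
For each $\epsilon>0$ there is $c>0$ such that, for every large prime $q$ and $(\log q)^\epsilon\le\log N\le\sqrt{\log q}$,
\[\Delta\Big(\frac qN,q\Big)\ge\frac{\sqrt q}N\,\Psi(N,c\log q\log_2q).\]
\end{theorem}
\noindent This enlarges the smoothness parameter in \eqref{hshort} by a factor $\log_2q$, with no exceptional primes.

\begin{theorem}\label{moderate}
Let $q$ be a large prime and let $\log N=\tau\sqrt{\log q\log_2q\log_3q}$, where $\tau\le1$ and $\log N\ge\sqrt{\log q}$. Then
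\[\Delta\Big(\frac qN,q\Big)\ge\sqrt{\frac qN}\Big(\frac{e+o(1)}\tau\Big)^u,\qquad u=\frac{\log N}{\log_2q}.\]
\end{theorem}
\noindent When $\log N\asymp\sqrt{\log q\log_2q}$, the logarithm of the last factor exceeds the corresponding quantities in \cite[Theorem 1.5]{H} and \cite[Theorem 1.7]{DZZ} by a factor $\gg\log_4q$.

\begin{theorem}\label{large}
Let $q$ be a large prime, $\log N\ge\sqrt{\log q\log_2q\log_3q}$ and $N\le\sqrt q$. Then
\[\Delta\Big(\frac qN,q\Big)\ge\sqrt{\frac qN}\exp\Big((1+o(1))\,\cL\Big(\frac qN\Big)\Big).\]
If GRH holds for the characters modulo $q$ and $\log N\ge\sqrt{2\log q\log_2q\log_3q}$, then $1+o(1)$ may be replaced by $\sqrt2+o(1)$.
\end{theorem}

Combining this with \eqref{bt}, we obtain a bound that does not degenerate at either end.

\begin{cor}
Fix $\epsilon>0$. Let $q$ be a large prime and $x=q^\theta$, with $\min(\log x,\log(q/x))\ge(\log q)^{1/2+\epsilon}$. Then, uniformly in $\theta$,
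\[\Delta(x,q)\ge\sqrt x\exp\bigg(\Big(\sqrt{\max(\theta,2-2\theta)}+o(1)\Big)\sqrt{\frac{\log q\log_3q}{\log_2q}}\bigg).\]
The constant is always at least $\sqrt{2/3}$.
\end{cor}

The results fall short of what one would like in three ways. The constant $\sqrt{2\theta}$, known for almost all primes, is reached for every prime only under GRH. Unconditionally we do not improve \eqref{bt} for $\theta\le\frac23$. Finally, the exponent of order $\sqrt{\log q\log_2q}$ suggested by \cite{FGH} remains out of reach.

\section{The basic proposition and outline of proofs}
We use functions on the group $\mathbb Q^+$ of positive rationals, and on $G=(\mathbb Z/q\mathbb Z)^\times/\{\pm1\}$. In both cases $\|\cdot\|$ is the $\ell^2$ norm, and
\[(T_bg)(a)=g(ab^{-1}),\qquad S(x)=\sum_{n\le x}T_n.\]
On $G$, the eigenvalues of $\sum c(n)T_n$ are the sums $\sum c(n)\chi(n)$ with $\chi$ even. If $g\ge0$, $|c(n)|\le c'(n)$ and $\mathcal A$ is a finite set of integers, then
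\begin{equation}\label{pos}
\Big\|\sum c(n)T_ng\Big\|\le\Big\|\sum c'(n)T_ng\Big\|,\qquad
\Big\|\sum_{n\in\mathcal A}T_ng\Big\|^2\ge|\mathcal A|\,\|g\|^2.
\end{equation}
We often use the first of these inequalities without comment.

Let $\cR(N,M)$ be the supremum of $\|S(N)r\|/\|r\|$ over non-zero $r:\mathbb Q^+\to[0,\infty)$ supported on at most $M$ points. This is the best that the diagonal terms of a resonator with $M$ terms can give. It does not involve $q$.

\begin{prp}[Fundamental Proposition]\label{fund}
Fix $0<\epsilon<\frac1{20}$. Let $q$ be a large prime, $\exp((\log q)^\epsilon)\le N\le\sqrt q$ and $M=q^{-\epsilon}\sqrt{q/N}$. Then
\[\Delta\Big(\frac qN,q\Big)\ge\frac{\sqrt q}{4N}\,\cR(N,M).\]
Under GRH for the characters modulo $q$, the same holds with $M=q^{1-\epsilon}/N$.
\end{prp}

In Hough's dual propositions the resonator is supported on integers of \emph{size} at most about $\sqrt{q/N}$. Here only their \emph{number} is so restricted.

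\subsection{Outline of proofs, and lemmas}
The proof of Proposition \ref{fund} has three parts.
\begin{enumerate}
\item[A.] Dirichlet polynomials acting on any sparse function on $G$ obey square root bounds of the quality predicted by GRH.
\item[B.] Consequently, once the small primes are made to resonate fully, the integers having a very large part free of small primes contribute little to P\'olya's Fourier expansion.
\item[C.] For the other integers, summing over the smooth part turns the oscillating Fourier coefficients into positive ones.
\end{enumerate}
The theorems then follow from lower bounds for $\cR(N,M)$.

Throughout, $L=\log q$. Until the end of Section \ref{secC} we keep the hypotheses of Proposition \ref{fund}, allow implied constants to depend on $\epsilon$, and put
\[\eta=\frac\epsilon6,\qquad y=\frac L{\log L},\qquad z=\exp(L^{\eta/2}),\qquad D_0=\exp(L^{\eta/4}),\qquad\Psi(x)=\Psi(x,y).\]
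The letter $d$ denotes a $y$-smooth integer, and $m$ an integer with no prime factor $\le y$.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item If $\log D\asymp L^\vartheta$ with $0<\vartheta<1$ fixed, then $\Psi(D)\ge D^{1-\vartheta-o(1)}$.
\item If $x\ge D_0$ and $T\ge1$, then $\sum_{d>Tx}1/d\ll T^{-\eta/6}\Psi(x)/x$.
\item If $x\ge D_0$ and $U\ge\sqrt q$, then
\[\sum_{d<Ux}\frac{\sin(2\pi d/x)}{d/x}\ge\frac45\Psi(x).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $k=\lfloor\log D/\log y\rfloor$ and use $\Psi(D)\ge\binom{\pi(y)}k\ge(\pi(y)/k)^k$.

Let $\alpha(x)>0$ solve $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$. By \cite[Theorem 3]{HT}, uniformly for $x\ge y\ge2$ and $1\le t\le y$,
\begin{equation}\label{ht}
\Psi(tx)=t^{\alpha(x)}\Psi(x)\Big(1+O\Big(\frac{\log y}{\log x}+\frac{\log y}y\Big)\Big).
\end{equation}
At $\alpha=1-\eta/5$ the sum defining $\alpha(x)$ is $O(y^{\eta/5})$. Hence $\alpha(x)\le1-\eta/5$ for $x\ge D_0/y$. So $\Psi(2x)\le2^{1-\eta/6}\Psi(x)$ for all $x\ge D_0$, and (2) follows by dyadic summation.

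For (3), put $\alpha=\alpha(x/\sqrt y)$. By \eqref{ht}, $\Psi(tx)\sim t^\alpha\Psi(x)$ uniformly for $y^{-1/2}\le t\le y^{1/2}$. The function $\sin(2\pi t)/t$ has bounded derivative. For fixed $T$, partial summation therefore gives
\[\frac1{\Psi(x)}\sum_{d\le Tx}\frac{\sin(2\pi d/x)}{d/x}=\alpha\int_0^T\sin(2\pi t)t^{\alpha-2}\,dt+o(1).\]
By (2) and $\alpha\le1-\eta/5$, extending the sum to $d<Ux$ and the integral to infinity changes each side by $O(T^{-\eta/6})$. Finally,
\[\alpha\int_0^\infty\sin(2\pi t)t^{\alpha-2}\,dt=(2\pi)^{1-\alpha}\Gamma(1+\alpha)\frac{\sin(\pi(1-\alpha)/2)}{1-\alpha}\ge\Gamma(1+\alpha)>0.88.\]
Take $T$ large.
\end{proof}

We now construct the resonator. Positivity lets us ignore coincidences modulo $q$, as in \cite{AMMP}. The use of a pointwise eigenvector inequality is borrowed from coding theory \cite{NS}.

\begin{lemma}\label{res}
There is a non-zero $f:G\to[0,\infty)$, supported on at most $Mq^{o(1)}$ points, such that $\|S(N)f\|\ge\cR(N,M)\|f\|$ and
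\begin{equation}\label{inv}
\Big\|(T_d-1)\sum_{n<q}c(n)T_nf\Big\|\le4L^{-3}\Big\|\sum_{n<q}|c(n)|T_nf\Big\|
\end{equation}
for all $d<q$ and all coefficients $c(n)$.
\end{lemma}
\begin{proof}
The matrix of $S(N)^*S(N)$ on a set of at most $M$ rationals is symmetric, with integer entries in $[0,N]$. Only finitely many such matrices exist. So $\cR=\cR(N,M)$ is attained at a non-negative eigenvector $r$ of one of them. Extended by zero, it satisfies
\[S(N)^*S(N)r\ge\cR^2r\]
pointwise on $\mathbb Q^+$. Map $\mathbb Q^+$ homomorphically to $G$, sending $q$ to $1$ and every other prime to its class. Let $f_0$ be obtained by summing $r$ over the fibres. With $J=\lceil L^8\rceil$, set
\[B_p=1+T_p+\dots+T_p^{J-1},\qquad f=\Big(\prod_{p\le y}B_p\Big)f_0.\]
Both operations preserve the pointwise inequality, whence $\|S(N)f\|\ge\cR\|f\|$. The support of $f$ has at most $MJ^{\pi(y)}=Mq^{o(1)}$ points.

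For $p\le y$ write $f=B_pf_p$ with $f_p\ge0$. Since $(T_p-1)B_p=T_p^J-1$, the two inequalities \eqref{pos} give
\[\Big\|(T_p-1)\sum c(n)T_nf\Big\|\le2\Big\|\sum|c(n)|T_nf_p\Big\|\le\frac2{\sqrt J}\Big\|\sum|c(n)|T_nf\Big\|.\]
As $d$ is a product of at most $2L$ such primes, \eqref{inv} follows.
\end{proof}

\section{Sparse resonators, Proof of part A}
Few fractions of moderate height can lie in one residue class. So if a Dirichlet polynomial had a large eigenvalue on a small set, the eigenvector would have to spread over more points than the set contains. The same principle underlies the Moore bound for irregular graphs \cite{AHL} and the estimates for subgroups in \cite{BKS}; related congruences for arbitrary sets are studied in \cite{BSh}. We implement it with a multiplicative weight, similar to the one used for the upper bound in \cite[Theorem 2.1]{S}.

\begin{lemma}\label{sparse}
Let $\cP$ be a set of primes less than $q$. Let $w,v$ be completely multiplicative functions that vanish at primes outside $\cP$ and satisfy $0<2w(p)\le v(p)\le p^{\eta-1/2}$ on $\cP$. Put
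\[E=\sum_{p\in\cP}w(p)v(p)+\max_{n\le q^2}\sum_{p\mid n,\ p\in\cP}\frac{w(p)}{v(p)}.\]
If $1\le x<q$ and $g:G\to[0,\infty)$ is supported on at most $K$ points, then
\[\Big\|\sum_{n\le x}w(n)T_ng\Big\|\le e^{2E}\,\Theta\,\|g\|,\qquad\Theta=\Big(1+Kq^{3\eta}\sqrt{x/q}\Big)^{1/2}.\]
\end{lemma}
\begin{proof}
Let $b,c$ range over the subgroup of $\mathbb Q^+$ generated by $\cP$. For $b=a_1/a_2$ in lowest terms write $[b]=a_1a_2$, so that $[bc]\le[b][c]$. The square of the norm in question is $\sum_ck(c)\langle T_cg,g\rangle$, where
\[k(c)=\sum_{\substack{n_1,n_2\le x\\n_1/n_2=c}}w(n_1)w(n_2)\le w([c])\prod_{p\in\cP}(1-w(p)^2)^{-1}\le e^Ew([c]).\]
Also $k(c)=k(1/c)$, and $k(c)=0$ for $[c]>x^2$.

We first claim that
\begin{equation}\label{super}
\sum_ck(c)v([bc])\le e^{4E}v([b])\qquad\text{if }[b]\le q^2.
\end{equation}
The sum $\sum_cw([c])v([bc])$ is a product over $p\in\cP$. If $p$ occurs in $b$ to the power $i$, its factor is $\sum_{j\in\mathbb Z}w(p)^{|j|}v(p)^{|i+j|}$. This is at most $v(p)^{|i|}(1+t)/(1-t)$, where $t=w(p)v(p)$ if $i=0$ and $t=w(p)/v(p)$ otherwise. Since $t\le\frac12$, we have $(1+t)/(1-t)\le e^{3t}$, and \eqref{super} follows.

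Next we count fractions in a residue class. Two distinct reduced fractions with $A_1\le a_1<2A_1$ and $A_2\le a_2<2A_2$ that are congruent modulo $q$ differ by at least $q/(4A_2^2)$. So each class contains $O(1+A_1A_2/q)$ of them. Hence for $1\le B\le q^2$ each element of $G$ is the image of $O(L(1+B/q))$ fractions with $B<[b]\le2B$. For $[b]\le q^2$ we have $v([b])\le q^{2\eta}[b]^{-1/2}$. Summing dyadically, we find that for each $a\in G$ and large $q$,
\begin{equation}\label{annulus}
\sum_{\substack{q/x<[b]\le qx\\ b\mapsto a}}v([b])\le q^{3\eta}\sqrt{x/q}.
\end{equation}

Let $\lambda$ be the largest eigenvalue of the matrix of $\sum_ck(c)T_c$ on the support of $g$. Take a non-negative eigenvector $h$, extend it by zero, and normalize it so that $\max h=h(a_0)=1$. Then $\lambda h(a)\le\sum_ck(c)h(ac)$ for all $a\in G$. Put
\[I=\sum_{[b]\le q/x}v([b])h(a_0b).\]
The term $b=1$ shows that $I\ge1$. By \eqref{super} and then \eqref{annulus},
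\begin{align*}
\lambda I&\le\sum_{[b]\le q/x}v([b])\sum_ck(c)h(a_0bc)\le e^{4E}\sum_{[b]\le qx}v([b])h(a_0b)\\
&\le e^{4E}\Big(I+Kq^{3\eta}\sqrt{x/q}\Big).
\end{align*}
Thus $\lambda\le e^{4E}\Theta^2$.
\end{proof}

We need three special cases. Let $s(m)$ be the largest $z$-smooth divisor of $m$.

\begin{cor}
With $g,x,\Theta$ as in Lemma \ref{sparse},
\begin{align}
\Big\|\sum_{p\le x}T_pg\Big\|&\ll L\sqrt x\,\Theta\|g\|,\label{A1}\\
\Big\|\sum_{m\le x}\frac{s(m)^{1/\log z}}{\sqrt m}T_mg\Big\|&\le\exp(O(L^{1-\eta}))\,\Theta\|g\|,\label{A2}\\
\Big\|\sum_{m\le x,\ s(m)=1}\frac1{\sqrt m}T_mg\Big\|&\le\exp(O(L^{1/2-\eta/4}\log L))\,\Theta\|g\|.\label{A3}
\end{align}
\end{cor}
\begin{proof}
For \eqref{A1}, use all primes $p<q$, with $w(p)=1/(L\sqrt p)$ and $v(p)=1/\sqrt p$. Then $E\ll1$.

For \eqref{A2}, use the primes $y<p<q$, with $w(p)=s(p)^{1/\log z}/\sqrt p\le e/\sqrt p$ and $v(p)=y^\eta/\sqrt p$. Then $E\ll y^\eta\log L+L/(y^\eta\log y)\ll L^{1-\eta}$.

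For \eqref{A3}, use the primes $z<p<q$, with $w(p)=1/\sqrt p$ and $v(p)=L^{1/2-\eta/4}/\sqrt p$. An integer $n\le q^2$ has at most $2L^{1-\eta/2}$ such prime factors, so $E\ll L^{1/2-\eta/4}\log L$.
\end{proof}

\section{Integers without small prime factors, Proof of part B}
Let $f$ be as in Lemma \ref{res}. For $1\le x<q$ define
\[S_0(x)=\sum_{m\le x}T_m,\qquad F(x)=\|S_0(x)f\|,\qquad\Phi(x)=\max_{1\le t\le x}\frac{F(t)}{\sqrt t}.\]
Note that $\Phi(x)\ge\|f\|$. Our main term will be
\[V=\Big\|\sum_{m\le N/D_0}\Psi(N/m)T_mf\Big\|.\]

\begin{prp}\label{tail}
For $N/D_0\le x<q$ we have $F(x)/x\le L^{-3}V/N$.
\end{prp}

\subsection{Lower bounds for $V$}
Let $1\le t\le x/(2y)$. The interval $(x/(2t),x/t]$ contains at least $x/(3tL)$ primes, all exceeding $y$. Each $m\le x$ is divisible by at most $L$ of them. Summing over these primes, \eqref{pos} gives
\[L\,F(x)\ge\Big\|\sum_pT_pS_0(t)f\Big\|\ge\Big(\frac x{3tL}\Big)^{1/2}F(t).\]
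So $F(x)\ge L^{-2}\sqrt x\,\Phi(x/(2y))$. By positivity we also have
\begin{equation}\label{V0}
V\ge\Psi(D)F(N/D)\qquad(D_0\le D\le N).
\end{equation}
Therefore
\begin{equation}\label{V1}
\frac VN\ge\frac{\Psi(D)}{L^2\sqrt{DN}}\,\Phi\Big(\frac N{2yD}\Big)\qquad\Big(D_0\le D\le\frac N{2y}\Big).
\end{equation}
In particular, taking $D=D_0$ and using Lemma \ref{smooth}(1),
\begin{equation}\label{V2}
V/N\ge L^{-2}N^{-1/2}\|f\|.
\end{equation}

\subsection{Case $N\le q^\eta$, and the conditional case}
Let $x\le q^{2\eta}$ in the unconditional case, and $x<q$ under GRH. Put $\xi=q^{-\epsilon/3}N^{-1/2}\|f\|$. We claim that for $y\le P<x$,
\begin{equation}\label{block}
\Big\|\sum_{P<n\le\min(2P,x)}\Lambda(n)T_nS_0(x/P)f\Big\|\ll\min(P,L^2\sqrt P)F(x/P)+\xi x.
\end{equation}
Write $g=S_0(x/P)f$. The bound $O(P\|g\|)$ is trivial.

In the unconditional case, $g$ is supported on at most $(x/P)q^{-6\eta+o(1)}\sqrt{q/N}$ points. So \eqref{A1} applies at length $\min(2P,x)$ with $\Theta^2\le1+xq^{-3\eta+o(1)}\le2$. The primes thus contribute $O(L^2\sqrt P\|g\|)$, and higher prime powers contribute $O(\sqrt P\|g\|)$.

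Under GRH, $\sum_{n\le t}\Lambda(n)\chi(n)\ll L^2\sqrt t$ for $\chi\ne\chi_0$ and $t<q$. The principal character contributes
\[\ll Pq^{-1/2}\sum_ag(a)\le xq^{-1/2}\sum_af(a)\le xq^{o(1)}\sqrt{M/q}\,\|f\|\le\xi x.\]
This proves \eqref{block} in both cases.

For $\sqrt x<m\le x$ we have $1\le(2/\log x)\sum_{n\mid m}\Lambda(n)$, and every $n$ that contributes exceeds $y$. Letting $P$ run over the numbers $2^jy<x$ with $j\ge0$, we deduce that
\begin{equation}\label{rec}
F(x)\le F(\sqrt x)+O\Big(\frac1{\log x}\sum_P\min(P,L^2\sqrt P)F(x/P)+\xi x\Big).
\end{equation}
Take $D=D_0^2$ and $x_1=N/(2yD)\ge\sqrt N$. We show that for $x>x_1$ in our range,
\begin{equation}\label{growth}
F(x)\le\psi(x):=L^4\Phi(x_1)\sqrt{x_1}\,(x/x_1)^{1-\eta}+L\xi x.
\end{equation}
By induction over dyadic ranges, we may assume this on $(x_1,x/2]$. For $t\le x_1$ we have $F(t)\le\Phi(x_1)\sqrt t$. Note also that $\psi(x)\ge L^4\Phi(x_1)\sqrt x$ and $\psi(x/t)\le t^{\eta-1}\psi(x)$ for $t\ge1$.

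The terms of \eqref{rec} with $x/P\le x_1$ contribute $O(L^2\Phi(x_1)\sqrt x)=o(\psi(x))$. Those with $x/P>x_1$ contribute
\[\ll\frac{\psi(x)}{\log x}\sum_P\min(P^\eta,L^2P^{\eta-1/2})\ll L^{4\eta-\epsilon}\psi(x)=o(\psi(x)).\]
The terms $F(\sqrt x)$ and $\xi x$ are $o(\psi(x))$ as well. This proves \eqref{growth}.

If $x\ge N/D_0$, then $x_1/x\le D^{-1/2}$, so that
\[F(x)/x\le L^5D^{-\eta/2}\sqrt{D/N}\,\Phi(x_1)+L\xi.\]
On the other hand, \eqref{V1} and Lemma \ref{smooth}(1) give $V/N\ge D^{-\eta/4-o(1)}\sqrt{D/N}\,\Phi(x_1)$. Together with \eqref{V2}, this proves Proposition \ref{tail} for $x$ in our range. The conditional case is now complete for all $N$.

It remains here to treat $N\le q^\eta$ and $q^{2\eta}<x<q$ unconditionally. Apply \eqref{A2} to $f$, with $\Theta^2\le1+\sqrt{x/N}$. This gives
\[F(x)/x\le q^{o(1)}(xN)^{-1/4}\|f\|\le q^{-\eta/4+o(1)}N^{-1/2}\|f\|,\]
which suffices by \eqref{V2}.

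\subsection{Case $N>q^\eta$}
Put $\Theta_0=(1+\sqrt{x/N})^{1/2}$. If $g=S_0(Y)f$ with $1\le Y\le q^{\eta/2}$, then $g$ is supported on at most $q^{-3\eta}\sqrt{q/N}$ points. So \eqref{A2} and \eqref{A3} hold for such $g$ with $\Theta_0$ in place of $\Theta$.

Split the sum $S_0(x)$ according to the size of $s(m)$. If $s(m)>q^{\eta/2}$, then $s(m)^{1/\log z}\ge\exp(\frac\eta2L^{1-\eta/2})$. By \eqref{A2}, these $m$ contribute at most $\sqrt x\,\Theta_0\|f\|$ to $F(x)$.

The other $m$ fall into $O(L)$ ranges $Y/2<s(m)\le Y$, where $1\le Y\le q^{\eta/2}$. In such a range $m/s(m)\le\min(x,2x/Y)$. By \eqref{A3}, its contribution is at most
\[\sqrt{\frac{2x}Y}\,\Big\|\sum_{m\le x,\ s(m)=1}\frac{T_m}{\sqrt m}S_0(Y)f\Big\|\le\exp(O(L^{1/2-\eta/4}\log L))\sqrt x\,\Theta_0\Phi(q^{\eta/2}).\]
For $x\ge N/D_0$ we have $\Theta_0^2/x\le2D_0/N$. Adding the contributions, we get
\[F(x)/x\le\exp(L^{1/2-\eta/5})N^{-1/2}\Phi(q^{\eta/2}).\]
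Now take $\log D=L^{1/2-\eta/10}$ in \eqref{V1}. Then $N/(2yD)\ge q^{\eta/2}$, and Lemma \ref{smooth}(1) gives
\[V/N\ge D^{\eta/11}N^{-1/2}\Phi(q^{\eta/2}).\]
Comparing the last two bounds completes the proof of Proposition \ref{tail}.\qed

\section{Removing the signs, Proof of part C}\label{secC}

\begin{lemma}\label{replace}
Let $c(n)$ be supported on $1\le n<q$, with $|c(n)|\le\min(2\pi/N,1/n)$. Then
\[\Big\|\sum_nc(n)T_nf-\sum_{m\le N/D_0}\Big(\sum_dc(dm)\Big)T_mf\Big\|\ll\frac V{NL}.\]
\end{lemma}
\begin{proof}
Write $n=dm$. By dyadic summation and Proposition \ref{tail}, the terms with $m>N/D_0$ have norm at most
\[\sum_{d<q}\frac1d\,\Big\|\sum_{N/D_0<m<q}\frac{T_mf}m\Big\|\ll L^2\sup_{N/D_0\le x<q}\frac{F(x)}x\le\frac V{NL}.\]
In the other terms we replace $T_d$ by the identity. Split $m$ into $O(L)$ ranges $x/2<m\le x$ with $1\le x\le N/D_0$. By \eqref{inv}, Lemma \ref{smooth}(2) and \eqref{V0}, the error from each range is
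\[\ll L^{-3}F(x)\sum_d\min\Big(\frac1N,\frac1{dx}\Big)\ll\frac{\Psi(N/x)F(x)}{L^3N}\le\frac V{L^3N}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fund}]
First apply Lemma \ref{replace} with $c(n)=1/N$ for $n\le N$, and $c(n)=0$ otherwise. This gives
\begin{equation}\label{VR}
V=(1+o(1))\|S(N)f\|\ge(1+o(1))\cR(N,M)\|f\|.
\end{equation}
Next apply it with $c(n)=\sin(2\pi n/N)/n$ for $n<q$, and put $A=\sum c(n)T_n$. For $m\le N/D_0$, Lemma \ref{smooth}(3) with $x=N/m$ and $U=q/N$ shows that $\sum_dc(dm)\ge\frac45\Psi(N/m)/N$. Hence
\begin{equation}\label{AV}
\|Af\|\ge\Big(\frac45+o(1)\Big)\frac VN.
\end{equation}

For even $\chi\ne\chi_0$, P\'olya's expansion \cite[Lemma 1]{MV} reads
\[\sum_{n\le q/N}\chi(n)=\frac{\tau(\chi)}\pi\sum_{n<q}\overline\chi(n)\frac{\sin(2\pi n/N)}n+O(L),\qquad|\tau(\chi)|=\sqrt q.\]
This bounds the non-principal eigenvalues of $A$. The principal eigenvalue is $O(L)$, and the projection of $f$ on the constants has norm at most $q^{o(1)}\sqrt{M/q}\,\|f\|$. Since $M\le q^{1-\epsilon}/N$ and $N\le\sqrt q$, it follows that
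\[\|Af\|\le\frac\pi{\sqrt q}\Delta\Big(\frac qN,q\Big)\|f\|+O\big(q^{-\epsilon/3}N^{-1/2}\|f\|\big).\]
The error is $o(V/N)$ by \eqref{V2}. Now combine \eqref{VR} and \eqref{AV}, noting that $\frac4{5\pi}>\frac14$.
\end{proof}

\section{Small $N$, Proof of Theorem \ref{small}}
The count in this section follows the proof of \cite[Theorem 1.1]{DZZ}. We may assume $\epsilon<\frac1{20}$, so that $M\ge q^{1/3}$ in Proposition \ref{fund}.

Put $Y=\frac14L\log L$, $\nu=\log N$ and $k=\lfloor\nu/\log Y\rfloor$. Let $r$ be the indicator function of the squarefree $Y$-smooth integers. There are $2^{\pi(Y)}\le M$ of these. If $n$ is one of them and has $k$ prime factors, then $n\le N$ and $\langle T_nr,r\rangle=2^{-k}\|r\|^2$. Hence
\[\cR(N,M)\ge2^{-k}\binom{\pi(Y)}k\ge\Big(\frac Y{2\nu}\Big)^k,\]
and so
\[\log\cR(N,M)\ge\nu-\frac{\nu\log\nu}{\log Y}-O\Big(\frac\nu{\log Y}\Big).\]
For fixed $0<c<1$, apply Rankin's bound with exponent $\alpha=1-\log\nu/\log(cY)$, which lies in $[\frac13,1-\frac\epsilon2]$. It gives
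\[\log\Psi(N,cY)\le\alpha\nu+O\Big(\sum_{p\le cY}p^{-\alpha}\Big)\le\nu-\frac{\nu\log\nu}{\log(cY)}+O_\epsilon\Big(\frac\nu{\log Y}\Big),\]
with an implied constant independent of $c$ once $q$ is large. Thus
\[\log\frac{\cR(N,M)}{\Psi(N,cY)}\ge\Big(\frac\epsilon2\log\frac1c-O_\epsilon(1)\Big)\frac\nu{\log Y}.\]
For small $c$ the right side tends to infinity, and Proposition \ref{fund} gives the theorem.\qed

\section{Larger $N$, Proofs of Theorems \ref{moderate} and \ref{large}}
We use the weights of Bondarenko and Seip \cite{BS}, placed on fractions as in \cite{BT} and \cite{DZZ}.

\begin{lemma}\label{gal}
Fix $0<\delta<\frac1{10}$. Let $q^{1/5}\le M\le q$, $N\le q$ and $\ell=\log_2M$. Let $k$ be an integer with $1\le k\le2\cL(q)$ and $k(\ell+\ell^{1-\delta})\le\log N$. Then
\[\cR(N,M)\gg_\delta\frac{\sqrt N}{L^3}\cdot\frac{\big((1-3\delta)\sqrt2\,\cL(M)\big)^k}{k!}.\]
\end{lemma}
\begin{proof}
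Write $t_p=\log p-\ell$, and let $p$ range over the primes with $\ell^\delta<t_p\le\ell^{1-\delta}$. By the prime number theorem,
\[\sum_p\frac1{pt_p}\sim(1-2\delta)\frac{\log\ell}\ell.\]
Set
\[a_p=\Big(\frac{\ell\log M}{2\log\ell}\Big)^{1/2}\frac1{t_p\sqrt p},\qquad\rho_p(\pm1)=a_p,\qquad\rho_p(0)=\sqrt{1-2a_p^2},\]
and $\beta_p=2a_p\rho_p(0)$. Uniformly in $p$ we have $\log(1/a_p^2)\sim t_p$. Therefore
\begin{align*}
H&:=\sum_p\sum_{|j|\le1}\rho_p(j)^2\log\frac1{\rho_p(j)^2}\sim2\sum_pa_p^2t_p\sim(1-2\delta)\log M,\\
Z&:=\sum_p\frac{\beta_p}{\sqrt p}\sim(1-2\delta)\sqrt2\,\cL(M).
\end{align*}
Define $r_0(\prod p^{j_p})=\prod\rho_p(j_p)$ when all $|j_p|\le1$, and $r_0=0$ elsewhere. Then $\|r_0\|=1$. Let $r$ be the restriction of $r_0$ to the set where $r_0^2\ge1/M$. This set has at most $M$ points.

Let $n$ be a product of $k$ distinct primes of our set, so that $n\le N$, and put $\beta(n)=\prod_{p\mid n}\beta_p$. The weights $r_0(b)r_0(bn)/\beta(n)$ form a product probability measure on the exponents of $b$. For $p\nmid n$, the exponent $j_p$ has law $\rho_p^2$. So the primes $p\nmid n$ contribute the same amount to $\log(1/r_0(b)^2)$ and to $\log(1/r_0(bn)^2)$, and this amount has mean at most $H$. By Markov's inequality it is at most $(1-\delta)\log M$ with probability at least $\delta/2$. The primes $p\mid n$ contribute at most $k\ell=o(\log M)$ to each. Hence
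\[\langle T_nr,r\rangle\ge\tfrac12\delta\,\beta(n).\]

Since $k\max_p\beta_p/\sqrt p=o(1)$, choosing the $k$ primes one at a time gives
\[\sum_n\frac{\beta(n)}{\sqrt n}\ge\frac{(Z-1)^k}{k!}.\]
Some range $Y/2<n\le Y$ with $Y\le N$ carries a proportion $\gg1/L$ of this sum. As $\|r\|\le1$,
\[\|S(Y)r\|\ge\langle S(Y)r,r\rangle\gg_\delta\frac{\sqrt Y}L\cdot\frac{(Z-1)^k}{k!}.\]
Finally, let $\mathcal A$ consist of $1$ and all primes up to $N/Y$. Each integer up to $N$ is divisible by $O(L)$ elements of $\mathcal A$, so \eqref{pos} gives
\[\|S(N)r\|\gg L^{-1}|\mathcal A|^{1/2}\|S(Y)r\|\gg L^{-3/2}\sqrt{N/Y}\,\|S(Y)r\|.\qedhere\]
\end{proof}

In both proofs below we fix a small $\delta$, take $\epsilon=\delta$ in Proposition \ref{fund}, and use $k!\le ek(k/e)^k$.

\subsection{Proof of Theorem \ref{moderate}}
Here $M=q^{1/2-\delta+o(1)}$, so $\sqrt2\,\cL(M)=(1+O(\delta))\cL(q)$. Also $u=\tau\cL(q)$. Choose
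\[k=\Big\lfloor\frac{\log N}{\ell+\ell^{1-\delta}}\Big\rfloor=u(1+O(\ell^{-\delta})).\]
Since $\log(1/\tau)\ll\log\ell$, Lemma \ref{gal} gives
\[\log\frac{\cR(N,M)}{\sqrt N}\ge k\Big(\log\frac e\tau-O(\delta)\Big)-O(\log L)\ge u\Big(\log\frac e\tau-O(\delta)\Big).\]
Apply Proposition \ref{fund} and let $\delta\to0$.\qed

\subsection{Proof of Theorem \ref{large}}
Choose $k=\lfloor(1-\delta)\sqrt2\,\cL(M)\rfloor$. We have $M\le\sqrt q$ in the unconditional case, and $M\le q$ under GRH. In each case the assumed lower bound for $N$ ensures that $k(\ell+\ell^{1-\delta})\le\log N$. Lemma \ref{gal} and Proposition \ref{fund} now give
\[\Delta\Big(\frac qN,q\Big)\ge\sqrt{\frac qN}\exp\big((1-O(\delta))\sqrt2\,\cL(M)\big).\]
Since $q/N\ge\sqrt q$, the quantity $\sqrt2\,\cL(M)$ equals $(1+O(\delta))\cL(q/N)$ in the unconditional case, and $(\sqrt2+O(\delta))\cL(q/N)$ under GRH. Letting $\delta\to0$ completes the proof.\qed

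\begin{thebibliography}{99}
\bibitem{AMMP} C. Aistleitner, K. Mahatab, M. Munsch and A. Peyrot, \emph{On large values of $L(\sigma,\chi)$}, Q. J. Math. 70 (2019).
\bibitem{AHL} N. Alon, S. Hoory and N. Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. 18 (2002).
\bibitem{BSh} W. Banks and I. Shparlinski, \emph{Congruences with intervals and arbitrary sets}, Arch. Math. 114 (2020).
\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.
\bibitem{BKS} J. Bourgain, S. Konyagin and I. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm}, Int. Math. Res. Not. (2008).
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. 119 (2019), 104--134.
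\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Large values of short and long character sums at prescribed endpoints}, arXiv:2612.07525.
\bibitem{FGH} D. Farmer, S. Gonek and C. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007).
\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. 14 (2001), 365--397.
\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.
\bibitem{H} B. Hough, \emph{The resonance method for large character sums}, Mathematika 59 (2013), 87--118. Theorem numbers refer to arXiv:1109.1786.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. 43 (1977), 69--82.
\bibitem{Mu} M. Munsch, \emph{The maximum size of short character sums}, arXiv:1805.07163.
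\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009).
\bibitem{S} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.
\end{thebibliography}
\end{document}
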